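\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathsf f}
\newcommand{\zz}{\mathsf z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}

\begin{document}

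\title[Ext-vanishing for standard modules on Whittaker inductions]{Howe vectors and Ext-vanishing for standard modules on strongly tempered Whittaker inductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group. We consider the local period attached to an arbitrary nilpotent orbit of $G$, a reductive subgroup $H$ of its centralizer, and a Weil representation of $H$. When the period is strongly tempered, we prove that its higher Ext groups vanish on every standard module. We then show that a standard module has the same multiplicity as its tempered deformation. For the models of Wan and Zhang, including the one on $E_7$, this reduces the multiplicity problem for generic $L$-packets to the tempered case.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary, and let $G$ be a connected reductive group over $F$. We study periods of non-tempered representations of $G$ along subgroups that have a unipotent part. For a strongly tempered period, standard modules are expected to behave like tempered representations: they should have no higher Ext groups, and their multiplicities should not jump. We prove both statements.

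To state the results, fix an $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\ff)$ in $\g=\mathrm{Lie}(G)$. It defines a grading $\g=\bigoplus\g_k$ and a parabolic subgroup $MU$, with $\mathrm{Lie}(M)=\g_0$ and $\mathrm{Lie}(U)=\g_{\geq1}$. Let $H$ be a connected reductive subgroup centralizing the triple, and let $S$ be a symplectic representation of $H$ over $F$. Hyperspherical varieties are built from such data \cite{BZSV}. We assume that the Weil representation of the symplectic space $\g_1\oplus S$ can be made into a unitary representation of $H$. This gives a representation $\omega$ of $HU$, recalled in \S\ref{sec2:1}. When $\g_1=S=0$, it is a unitary character. For a smooth representation $\pi$ of $G$ put
\[
 m(\pi)=\dim\Hom_{HU}(\pi\otimes\omega,\mathbb C)\in\mathbb Z_{\geq0}\cup\{\infty\}.
\]
For a cocharacter $a$ of $H$ and an algebraic $H$-module $A$, let $\rho_A(a)$ be the sum of the absolute values of the weights of $a$ on $A$. We call the data \emph{strongly tempered} if
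\begin{equation}\label{ST}
 \rho_{\g^{\ff}\oplus S}(a)>2\rho_{\mathfrak h}(a)\quad\text{for every non-trivial cocharacter $a$ of $H$ defined over $F$.}
\end{equation}
When $\g_1=S=0$, this says that tempered matrix coefficients of $M$ are integrable over $H$, which is the definition in \cite{WZ}.

A \emph{standard module} is a normalized induced representation $I(\eta,\lambda)=\Ind_Q^G(\eta\otimes e^{\lambda})$. Here $Q$ is a parabolic subgroup with Levi factor $L$, $\eta$ is an irreducible tempered representation of $L$, and $\lambda\in\mathfrak a_L^*$ lies in the closed positive chamber of $Q$.

\begin{maintheorem}[The vanishing]\label{main1}
Assume \eqref{ST}. For every standard module and every $i\geq1$,
\[
 \Ext^i_{HU}(I(\eta,\lambda)\otimes\omega,\mathbb C)=0.
\]
\end{maintheorem}

Vanishing of this kind was conjectured by Prasad \cite{Pr18} for the Gan--Gross--Prasad models. For general linear groups it was proved by Chan and Savin \cite{CS} for generic representations and by Chan \cite{Chan} for standard modules. For orthogonal and unitary groups Chen \cite{Chen} proved the tempered case, and Prasad \cite[Theorem 9.3]{Pr23} showed that this implies the case of standard modules. These arguments use derivatives or Mackey theory for the particular groups involved. Theorem \ref{main1} requires no knowledge of orbits on flag varieties, and $HU$ need not be spherical.

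\begin{maintheorem}[The constancy of multiplicities]\label{main2}
Assume \eqref{ST}. For every standard module,
\[
 m(I(\eta,\lambda))=m(I(\eta,0)).
\]
\end{maintheorem}

An identity of this kind carries the Gan--Gross--Prasad conjecture from tempered to generic $L$-packets in the work of M{\oe}glin and Waldspurger \cite{MW12} and of Gan and Ichino \cite{GI}. Wan and Zhang \cite{WZ} consider ten further strongly tempered models, seven of which have $U\neq1$. They formulate their conjectures for tempered packets and expect them to hold for all generic packets. For the Ginzburg--Rallis model of $GL_6$, partial results on generic representations over $p$-adic fields are due to Wan \cite{Wan}. Multiplicity one for five strongly tempered varieties is the subject of a recent preprint of Ge \cite{Ge}. For general spherical pairs of finite multiplicity, Aizenbud and Sayag \cite{AS} proved that the Euler--Poincar\'e characteristic is independent of $\lambda$. To our knowledge, neither theorem was known for general Whittaker inductions. Section \ref{sec5} gives the consequences for the models of \cite{WZ}, and an Ext-vanishing theorem for branching from $G$ to the centralizer of a nilpotent orbit. We do not treat archimedean fields or genuine representations of non-split covers.

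The main obstacle is the passage to $U$-coinvariants, where neither inner products nor supports are available a priori. We recover both by means of Howe vectors. These go back to Howe \cite{Howe} and Rodier \cite{Rodier}. M{\oe}glin and Waldspurger \cite{MW87} extended them to all nilpotent orbits, and Varma \cite{Varma} dealt with $p=2$. We show that matrix coefficients of Howe vectors have compact support on $U$. It follows that the stable integral of Lapid and Mao \cite{LM} makes the coinvariants of a unitary representation into a unitary $H$-module. The projections onto Howe vectors then form a convex family indexed by the building of $H$. This is an analogue of the systems of idempotents of Schneider and Stuhler \cite{SS} and of Meyer and Solleveld \cite{MS}.

A standard module is usually not unitary, so we write it as a quotient of a unitary representation induced from a Hardy space. Dominance of $\lambda$ means that the support condition defining this space is also convex on the building. A single theorem on convex families of projections then gives the vanishing. In its proof, the alternating sum of projections is borrowed from \cite{MS,BKV}, and coning with polynomial bounds from \cite{Meyer,OS}.

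Section \ref{sec2} develops Howe vectors. Section \ref{sec3} treats convex families of projections and is independent of Section \ref{sec2}. The two theorems are proved in Section \ref{sec4}, and Section \ref{sec5} contains the applications.

\section{Howe Vectors}\label{sec2}

\subsection{The twisted Jacquet module}\label{sec2:1}
Let $\mathcal O$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $q$ the order of the residue field. Let $\psi$ be a character of $F$ that is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. We identify algebraic groups with their $F$-points. Fix a non-degenerate invariant symmetric form $\kappa$ on $\g$.

Put $V=\g_1\oplus S$, where $\g_1$ carries the form $-\kappa(\ff,[X,X'])$. We write $\overline X$ for an element $X\in\g_1$ regarded in $V$. The Heisenberg group $\mathrm{Heis}(V)$ has Lie algebra $V\oplus F\zz$ with $[v,v']=\langle v,v'\rangle\zz$, and center $Z=\exp(F\zz)$. We fix a smooth unitary representation $\omega$ of $H\ltimes\mathrm{Heis}(V)$ whose restriction to $\mathrm{Heis}(V)$ is irreducible with central character $\psi$.

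Let $\mathcal G=G\times\mathrm{Heis}(V)$. Grade its Lie algebra $\mathfrak G$ by putting $V$ in degree $1$ and $\zz$ in degree $2$. There is a graded $H$-stable decomposition $\mathfrak G=\fu\oplus\fv\oplus\fc\oplus F\zz$, where
\begin{align*}
 \fu&=\{X+\overline{X_1}-\kappa(\ff,X)\zz \mid X\in\g_{\geq1}\},\\
 \fv&=\{X-\overline X\mid X\in\g_1\}\oplus([\mathsf e,\g]\cap\g_{\leq0}),\qquad \fc=\g^{\ff}\oplus S,
\end{align*}
and $X_1$ is the component of $X$ in $\g_1$. For $X\in\mathfrak G$, let $X^+$ and $X^-$ be its components in $\fu$ and $\fv\oplus\fc$, and let $\phi(X)$ be its $\zz$-coordinate. On $\g$ we have $\phi=\kappa(\ff,\cdot)$. The form $\Omega(X,X')=\phi([X,X'])$ puts $\fu$ and $\fv$ in perfect duality. Its only other non-zero block is $S\times S$.

The space $\fu$ is a subalgebra projecting isomorphically onto $\g_{\geq1}$. We identify $U$ with $\exp\fu\subset\mathcal G$. This defines the action of $U$ on $\omega$. For a smooth representation $\pi$ of $G$ put
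\[
 E=\pi\otimes\omega,\qquad W(\pi)=E_U.
\]
The functor $W$ is exact and takes values in smooth $H$-modules, and
\begin{equation}\label{ext-homology}
 \Ext^i_{HU}(\pi\otimes\omega,\mathbb C)=H_i(H,W(\pi))^*.
\end{equation}
We transport a Haar measure from $\fu$ to $U$ by $\exp$. Each $\g_k$ is a self-dual $H$-module, so $H$ preserves this measure.

\subsection{Compact subgroups and their characters}
Give a homogeneous element of $\fu$, $\fv$ or $\fc$ of degree $k\neq1$ the \emph{weight} $w=4(1-k)$. In degree $1$, put $w=-1$ on $\fu$ and $w=1$ on $\fv\oplus\fc$. Weights are negative on $\fu$ and positive on $\fv\oplus\fc$, and the duality between $\fu$ and $\fv$ pairs opposite weights.

A lattice $\Lambda=\Lambda^+\oplus\Lambda^-$ is \emph{admissible} if $\Lambda^-$ is a direct sum of lattices in the graded pieces of $\fv$ and of $\fc$, and $\Lambda^+\subset\fu$ is the dual of $\Lambda^-\cap\fv$. Multiplying each component of weight $w$ by $\varpi^{nw}$ gives another admissible lattice $\Lambda_n$. Put
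\[
 J_n(\Lambda)=\exp(\Lambda_n+F\zz),\qquad U_n(\Lambda)=\exp\Lambda_n^+,\qquad
 \chi(\exp X)=\psi\bigl(\phi(X)-\tfrac12\Omega(X^+,X^-)\bigr).
\]
Let $d_n$ be the automorphism of $\mathcal G$ that acts by $\varpi^{-4nk}$ in degree $k$. On $G$ it is conjugation by $t^n$, for an element $t$ commuting with $H$. We have
\begin{equation}\label{frame}
 \varpi^{5n}\Lambda\subset d_n^{-1}\Lambda_n\subset\varpi^{3n}\Lambda,\qquad \phi\circ d_n=\varpi^{-8n}\phi.
\end{equation}

In the rest of this section all lattices lie in a fixed set $\cL$ of admissible lattices that is a finite union of $H$-orbits. We fix a large constant $C$ and call $Y\in\fu$ \emph{small for $\Lambda$} at level $n$ if $d_n^{-1}Y\in\varpi^{3n-C}\Lambda$. In particular, elements of $\Lambda_{n+1}^+$ are small. All levels are assumed large in terms of $\cL$ and $C$.

\begin{lemma}\label{character}
The set $J_n(\Lambda)$ is a group, and $\chi$ is a character of it that is trivial on $U_n(\Lambda)$. If $Y$ is small for $\Lambda$, then $e^Y$ normalizes $J_n(\Lambda)$ and $U_n(\Lambda)$, we have $\exp(Y+\Lambda_n^+)\subset e^YU_n(\Lambda)$, and
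\[
 \chi(e^Ye^Xe^{-Y})=\chi(e^X)\,\psi(\Omega(Y,X))\qquad(X\in\Lambda_n+F\zz).
\]
\end{lemma}

\begin{proof}
Apply $d_n^{-1}$. All the elements involved become $O(\varpi^{3n})$ modulo $F\zz$. In the Campbell--Hausdorff series, the terms of degree at least two are $O(\varpi^{6n})$, so by \eqref{frame} they lie in $d_n^{-1}\Lambda_n+F\zz$. The terms of degree at least three are $O(\varpi^{9n})$ and do not affect $\chi$. Hence
\[
 \chi(e^Xe^{X'})\chi(e^X)^{-1}\chi(e^{X'})^{-1}=\psi\bigl(\Omega(X^-,X'^+)+\tfrac12\Omega(X^-,X'^-)\bigr).
\]
The first term lies in $\mathcal O$ by admissibility. The second involves only $S$ and is $O(\varpi^{2n})$. The assertions about $Y$ follow from the same expansions.
\end{proof}

Let $e_n(\Lambda)$ be the projector of $E$ onto its $(J_n(\Lambda),\chi)$-eigenvectors, which we call \emph{Howe vectors}. Let $W_n(\Lambda)$ be their image in $W(\pi)$. For a compact subgroup $U'\subset U$, let $e_{U'}$ be the average over $U'$.

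The exponential is injective on an $\Ad$-invariant neighborhood of $0$. So intersections of the groups $J_n(\Lambda)$ correspond to intersections of lattices, and the characters agree on them. The exponential also preserves Haar measures. Counting indices, we get $J_n(\Lambda)=A_1A_2$ whenever $A_2$ is an open subgroup containing $Z$, $A_1$ is an open subgroup or $U_n(\Lambda)$, and their logarithms are $\mathcal O$-modules with sum $\Lambda_n+F\zz$. Taking $A_1=U_N(\Lambda)$ gives
\begin{equation}\label{average}
 e_N(\Lambda)v=e_{U_N(\Lambda)}v
\end{equation}
in each of the following cases.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item $v\in e_n(\Lambda')E$ and $\Lambda_N^-\subset\Lambda_n'^-$.
\item $v$ is fixed by a compact open subgroup $\exp\mathfrak k$ on which the formula for $\chi$ gives $1$, and $\Lambda_N^-\subset\mathfrak k$.
\end{enumerate}
By (a), $\Lambda_N^-\subset\Lambda_n'^-$ implies $W_n(\Lambda')\subset W_N(\Lambda)$. By (a) and (b), $W(\pi)$ is the increasing union of the spaces $W_n(\Lambda)$.

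\begin{lemma}\label{support}
Let $u\in U$.
\begin{enumerate}[label=$(\mathrm{\arabic*})$]
\item Suppose that $u=e^{Y'}e^Y$, with $Y$ small for $\Lambda$ and $Y'$ small for $\Lambda'$. If $e_n(\Lambda')\,u\,e_n(\Lambda)\neq0$, then $u\in U_n(\Lambda')U_n(\Lambda)$.
\item For arbitrary $u$, if $e_n(\Lambda)\,u\,e_n(\Lambda)\neq0$, then $u\in U_n(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{character}, the characters $\chi\cdot\psi(\Omega(Y',\cdot))$ and $\chi\cdot\psi(-\Omega(Y,\cdot))$ must agree on $J_n(\Lambda')\cap J_n(\Lambda)$. Thus $\Omega(Y+Y',\Lambda_n^-\cap\Lambda_n'^-)\subset\mathcal O$. By duality $Y+Y'=A+A'$ with $A\in\Lambda_n^+$ and $A'\in\Lambda_n'^+$. Then $u\in U_n(\Lambda')\,e^{Y'-A'}e^{Y-A}\,U_n(\Lambda)$, and the middle factor is $1$.

(2) Apply $d_n^{-1}$, and let $u_0\in G$ be the projection of $d_n^{-1}(u)$. The group $d_n^{-1}J_n(\Lambda)$ contains $\exp(\varpi^{5n}\mathfrak l)$ for a fixed lattice $\mathfrak l\subset\g$. On this subgroup the character is $\psi(\varpi^{-8n}\kappa(\ff,\log\,\cdot))$, and $u_0$ intertwines it. Taking dual lattices gives
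\[
 \Ad(u_0)(\ff+X)=\ff+X'\qquad\text{with }X,X'=O(\varpi^{3n}).
\]
In a faithful representation of $G$, write $u_0=1+A$. Then
\[
 [\ff,A]=X-X'+AX-X'A.
\]
The operator $A$ is a sum of terms of positive degree, and $\mathrm{ad}\,\ff$ is injective on such operators. Therefore $\|A\|\ll q^{-3n}(1+\|A\|)$, which gives $\|A\|\ll q^{-3n}$. So $\log u$ is small for $\Lambda$ if $C$ was chosen large enough, and (1) applies with $Y'=0$.
\end{proof}

\subsection{Inner products and projections}

\begin{proposition}\label{inner}
The map $e_n(\Lambda)E\to W_n(\Lambda)$ is bijective for every smooth $\pi$. If $\pi$ is unitarizable, then
\[
 (v,v')=\int_{U'}\langle uv,v'\rangle\,du
\]
has the same value for all large compact open subgroups $U'\subset U$, and it defines an $H$-invariant inner product on $W(\pi)$. For $v\in e_n(\Lambda)E$ and $v'\in e_n(\Lambda')E$,
\begin{equation}\label{two-point}
 (v,v')=\nu(\Lambda,\Lambda')\langle v,v'\rangle,\qquad \nu(\Lambda,\Lambda')=\vol(\Lambda_n^++\Lambda_n'^+).
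\end{equation}
\end{proposition}

\begin{proof}
Write $e_N,U_N$ for the objects attached to $\Lambda$, and $e_N',U_N'$ for those attached to $\Lambda'$. Lemma \ref{support}(2) gives $e_ne_{U_N}e_n=[U_N:U_n]^{-1}e_n$ for $N\geq n$. A vector vanishes in $E_U$ only if some $e_{U_N}$ kills it. This proves the first assertion.

Suppose that \eqref{average} holds for $v$ and $v'$. By Lemma \ref{support}(2), for every compact $U_N$-bi-invariant set $A\supset U_N$,
\begin{equation}\label{stable}
 \int_A\langle uv,v'\rangle\,du=\vol(U_N)\langle e_Nv,e_Nv'\rangle.
\end{equation}
So the form is well defined, descends to $W(\pi)$, and is positive definite there. It is $H$-invariant because $H$ preserves $du$.

For \eqref{two-point}, let $I_N$ be the integral of $\langle uv,v'\rangle$ over $U_N'U_N$, for $N\geq n$. By \eqref{stable}, $I_N=(v,v')$ for large $N$. In $I_{N+1}$ we may replace $v$ and $v'$ by $e_Nv$ and $e_N'v'$. By Lemma \ref{support}(1), the integrand is then supported on $U_N'U_N$, so $I_{N+1}=I_N$. Finally, $I_n=\vol(U_n'U_n)\langle v,v'\rangle$.
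\end{proof}

Now let $\pi$ be unitarizable, fix $n$, and omit it from the notation. The orthogonal projection of $W(\pi)$ onto $W(\Lambda)$ exists. It is induced by
\begin{equation}\label{projection}
 p(\Lambda)v=\vol(U(\Lambda))^{-1}e(\Lambda)\int_{U'}uv\,du\qquad(U'\text{ large}).
\end{equation}
In particular $p(\Lambda)$ commutes with $G$-endomorphisms of $\pi$, and it preserves $W(\pi')$ for every subrepresentation $\pi'\subset\pi$.

We say that $\Lambda''$ is \emph{between} $\Lambda$ and $\Lambda'$ if there are homogeneous bases of $\fv$ and $\fc$ that split the three minus parts, such that on each basis line $\Lambda''$ lies between the other two lattices. The same then holds on the lines of the dual basis of $\fu$. Let $\Lambda\vee\Lambda'$ be the admissible lattice with minus part $\Lambda^-+\Lambda'^-$.

\begin{lemma}\label{markov}
Let $\Lambda,\Lambda',\Lambda''\in\cL$.
\begin{enumerate}[label=$(\mathrm{\arabic*})$]
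\item Suppose that $\Lambda''$ is between $\Lambda$ and $\Lambda'$. Let $\theta$ be an operator on $E$ commuting with $J(\Lambda'')$, and let it act on $W(\Lambda'')\simeq e(\Lambda'')E$. For $v\in e(\Lambda)E$ and $v'\in e(\Lambda')E$,
\[
 (\theta\,p(\Lambda'')v,v')=\nu(\Lambda,\Lambda')\langle\theta v,v'\rangle.
\]
In particular $p(\Lambda')p(\Lambda'')p(\Lambda)=p(\Lambda')p(\Lambda)$.
\item If $\Lambda\vee\Lambda'\in\cL$, then $p(\Lambda')p(\Lambda)=p(\Lambda\vee\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{two-point} twice, we find that the left side in (1) equals
\[
 \frac{\nu(\Lambda,\Lambda'')\,\nu(\Lambda'',\Lambda')}{\nu(\Lambda'',\Lambda'')}\,\langle\theta\,e(\Lambda'')v,v'\rangle.
\]
The fraction is $\nu(\Lambda,\Lambda')$, as one checks on each basis line. Also $\Lambda''=(\Lambda''\cap\Lambda')+(\Lambda''\cap\Lambda)$. So $e(\Lambda'')$ is the product of the $\chi$-projectors of $J(\Lambda'')\cap J(\Lambda')$ and $J(\Lambda'')\cap J(\Lambda)$. These commute with $\theta$, and they fix $v'$ and $v$ respectively. This proves (1).

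Any two lattices have a common splitting basis, so $\Lambda\vee\Lambda'$ is between $\Lambda$ and $\Lambda'$. Since $W(\Lambda\vee\Lambda')\subset W(\Lambda)\cap W(\Lambda')$, (2) follows from (1).
\end{proof}

\section{Convex Families of Projections}\label{sec3}

\subsection{Chains on the building}\label{sec3:1}
Let $\mathcal Y$ be the extended Bruhat--Tits building of $H$, with an invariant $\mathrm{CAT}(0)$ metric $d$. Fix an $H$-invariant locally finite triangulation by affine simplices, such that the stabilizer of a simplex fixes it pointwise. There are finitely many orbits of simplices. We write $\overline\sigma$ for the closure of a simplex $\sigma$, $\st\sigma$ for its open star, and $t_x$ for the barycentric coordinate of a vertex $x$.

For an $H$-module $A$, let $C_i(A)$ be the space of alternating $H$-equivariant functions from oriented $i$-simplices to $A$. The boundary is $\partial c(\sigma)=\sum_\tau[\tau:\sigma]\,c(\tau)$. If $A$ is smooth, integration over $H$ identifies $(C_\bullet(\mathcal Y)\otimes A)_H$ with $C_\bullet(A)$. Hence $C_\bullet(A)$ computes $H_\bullet(H,A)$.

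For a Lipschitz $i$-chain $\gamma$ in $\mathcal Y$ put
\[
 \mathcal I(\gamma)=\sum_{\sigma=[x_0,\dots,x_i]}\Bigl(i!\int_\gamma\sum_j(-1)^jt_{x_j}\,dt_{x_0}\wedge\dots\widehat{dt_{x_j}}\dots\wedge dt_{x_i}\Bigr)\sigma.
\]
The integrands are Whitney's elementary forms \cite{Whitney}. By Stokes' theorem $\mathcal I$ is a chain map, and it is the identity on simplicial chains. The coefficient of $\sigma$ depends only on the part of $\gamma$ lying in $\st\sigma$. We use $\mathcal I$ in two ways.

First, for $o\in\mathcal Y$, let $k_o(\tau)$ be the image under $\mathcal I$ of the geodesic cone over $\tau$ with vertex $o$. Then $\partial k_o+k_o\partial=1$ in positive degrees, and $\partial k_o(x)=x-\mathcal I(o)$ for a vertex $x$. The cone has Lipschitz constant $O(1+d(o,\tau))$ and stays within bounded distance of a geodesic segment. Therefore
\begin{equation}\label{cone}
 \|k_o(\tau)\|_{\ell^1}\ll(1+d(o,\tau))^{\dim\mathcal Y+2}.
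\end{equation}

Second, let $D$ be a non-empty compact convex set, and let $n_D:\mathcal Y\to D$ be the nearest point retraction, which is $1$-Lipschitz. Define
\[
 \mathcal I(n_D\circ\tau)=\sum_\sigma r_D(\tau,\sigma)\,\sigma,\qquad r_\emptyset(\tau,\sigma)=0.
\]
The numbers $r_D(\tau,\sigma)$ are uniformly bounded, and they are the matrix entries of a chain map. They vanish unless $n_D(\overline\tau)$ meets $\st\sigma$. They depend only on $D\cap\st\sigma$, because a local minimum of $d(y,\cdot)$ on $D$ is the global minimum. They are continuous in $D$ for the Hausdorff metric, because push-forwards of a chain converge under uniform convergence of uniformly Lipschitz maps \cite[4.1.14]{Federer}.

For a simplex $\rho$ put $a_\rho=\sum_{\overline\sigma\supset\rho}(-1)^{\dim\sigma-\dim\rho}$. Then $\sum_\rho a_\rho\mathbf 1_{\overline\rho}=1$ on $\mathcal Y$.

\begin{lemma}\label{valuation}
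For a non-empty compact convex set $D$ and a point $y\in\mathcal Y$, we have the identity of measures
\[
 \sum_{\rho\,:\,D\cap\overline\rho\neq\emptyset}a_\rho\,\delta_{n_{D\cap\overline\rho}(y)}=\delta_{n_D(y)}.
\]
\end{lemma}

\begin{proof}
For a compact convex set $A$, let $[A]$ be $1$ if $A\neq\emptyset$ and $0$ otherwise. This is the Euler characteristic of $A$. By the Mayer--Vietoris sequence in \v{C}ech cohomology, $[A]=\sum_\rho a_\rho[A\cap\overline\rho]$. Now fix a point $z$, write $B(\cdot,\cdot)$ for closed balls, and consider
\[
 [A\cap B(z,\varepsilon)]-[A\cap B(z,\varepsilon)\cap B(y,d(y,z)-\varepsilon')].
\]
Let $\varepsilon'\to0^+$ and then $\varepsilon\to0^+$. The limit is $1$ if $z=n_A(y)$, and $0$ otherwise. Applying this to $D$ and to the sets $D\cap\overline\rho$ shows that both measures have the same mass at $z$.
\end{proof}

\subsection{Convex families}
Fix $R$ so large that every closed star lies in the interior of a ball of radius $R$. Let $\cW$ be a Hilbert space with a unitary action of $H$. Let $(P_y)_{y\in\mathcal Y}$ be orthogonal projections with $hP_yh^{-1}=P_{hy}$. For a closed set $A$, let $P_A$ be the projection onto the closed span of the spaces $P_y\cW$ with $y\in A$.

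\begin{definition}\label{convex}
The family $(P_y)$ is \emph{convex} if it satisfies the following conditions.
\begin{enumerate}[label=$(\mathrm{\Alph*})$]
\item\label{A} $P_xP_zP_y=P_xP_y$ whenever $z$ lies on the geodesic $[x,y]$.
\item\label{B} For each closed ball $\cB$ of radius $R$, there is a projection-valued Borel measure $\mu$ on the space of compact convex subsets $D\subset\cB$, including $\emptyset$, such that
\[
 \mu\{D\mid D\cap A\neq\emptyset\}=P_A\quad\text{for all closed }A\subset\cB.
\]
\end{enumerate}
It is \emph{integrable} if $\sum_\tau\|P_{\overline\rho}P_{\overline\tau}\|(1+d(\rho,\tau))^k<\infty$ for every simplex $\rho$ and every $k$.
\end{definition}

The events $\{D\cap A=\emptyset\}$ are stable under finite intersections and generate the Borel sets. Hence $\mu$ is unique, and two balls induce the same measure on their intersection. So a bounded Borel function of $D$ that depends only on the part of $D$ in a closed star has a well-defined integral against $\mu$. In particular we may put
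\[
 r(\tau,\sigma)=\int r_D(\tau,\sigma)\,d\mu(D).
\]
These operators are uniformly bounded and $H$-equivariant. The range of $r(\tau,\sigma)$ lies in the closed span of the spaces $P_y\cW$ with $y\in\st\sigma$, and $r(\tau,\sigma)=r(\tau,\sigma)P_{\overline{\st\sigma}}$. Integrating the chain map identity in a ball around $\st\sigma$ gives
\begin{equation}\label{chain}
 \sum_{\sigma'}[\sigma':\sigma]\,r(\tau',\sigma')=\sum_\tau[\tau':\tau]\,r(\tau,\sigma).
\end{equation}
Projections at distant points need not commute. The next lemma makes up for this.

\begin{lemma}\label{identity}
Let $(P_y)$ be convex, and let $w\in\cW$ be fixed by $P_y$ for all $y\in\overline\tau$.
\begin{enumerate}[label=$(\mathrm{\arabic*})$]
\item We have $r(\tau,\tau)w=w$, and $r(\tau,\sigma)w=0$ for every other simplex $\sigma$ of the same dimension.
\item If the family is integrable, then $\sum_\rho a_\rho P_{\overline\rho}\,w=w$, with absolute convergence.
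\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $w$ is fixed by $\mu\{D\supset\overline\tau\}$, and $r_D(\tau,\tau)=1$ on this event.

Now let $\sigma\neq\tau$, so that $\overline\tau\cap\st\sigma=\emptyset$. By continuity of $n_D$, it is enough to show that $\mu\{n_D(y)\in\st\sigma\}$ kills $w$ for $y$ in a countable dense subset of $\overline\tau$. For a point $z$, let $z_\varepsilon\in[z,y]$ be the point at distance $\varepsilon\,d(z,y)$ from $z$. If $z=n_D(y)\in\st\sigma$, then $z\neq y$, so $z_\varepsilon\notin D$ for $\varepsilon>0$. Our event is therefore covered by countably many events
\[
 \{D\cap A\neq\emptyset,\ D\cap A_\varepsilon=\emptyset\},
\]
where $A$ is a small closed ball, $A_\varepsilon=\{z_\varepsilon\mid z\in A\}$, and both lie in $\cB$. The measure of such an event is
\[
 P_A(1-P_{A_\varepsilon})\leq\sup_{z\in A}P_z(1-P_{z_\varepsilon}).
\]
By \ref{A} we have $P_z(1-P_{z_\varepsilon})P_y=0$. So this projection kills $w$.

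(2) Fix a vertex $y$ of $\tau$. For a vertex $x$ of $\rho$, let $u(\rho,x)$ be the integral of the function $t_x(n_{D\cap\overline\rho}(y))$, which is taken to be $0$ when $D\cap\overline\rho=\emptyset$. Then $\sum_xu(\rho,x)=P_{\overline\rho}$, and Lemma \ref{valuation} gives $\sum_\rho a_\rho u(\rho,x)=r(y,x)$. Since $\|u(\rho,x)w\|\leq\|P_{\overline\rho}\,w\|$, the double sum of the vectors $a_\rho u(\rho,x)w$ converges absolutely. Summing it in both orders gives
\[
 \sum_\rho a_\rho P_{\overline\rho}\,w=\sum_xr(y,x)w.
\]
The right side is $w$ by (1), applied to the vertex $y$.
\end{proof}

\subsection{Acyclicity}

\begin{theorem}\label{acyclic}
Let $(P_y)$ be convex and integrable. Let $c\in C_i(\cW)$ satisfy $P_yc(\tau)=c(\tau)$ for all $\tau$ and all $y\in\overline\tau$. If $i\geq1$, assume that $\partial c=0$. If $i=0$, assume that $\sum_xP_{\overline\rho}\,c(x)=0$ for all $\rho$. Then $c=\partial c'$ for some $c'\in C_{i+1}(\cW)$ such that each $c'(\sigma)$ lies in the closed span of the spaces $P_y\cW$ with $y\in\st\sigma$.
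\end{theorem}

\begin{proof}
For each simplex $\rho$, consider the chain $\tau\mapsto P_{\overline\rho}\,c(\tau)$. It is a cycle, with sum zero if $i=0$. It is absolutely summable against every power of $1+d(\rho,\tau)$. Apply $k_o$ to it, with $o$ the barycenter of $\rho$. By \eqref{cone}, we obtain an absolutely summable chain $c_\rho$ with values in $P_{\overline\rho}\cW$ such that
\[
 \partial c_\rho(\tau)=P_{\overline\rho}\,c(\tau),\qquad c_{h\rho}(h\tau')=h\,c_\rho(\tau').
\]
In particular $\sum_{\tau'}\|c_\rho(\tau')\|$ is bounded independently of $\rho$. Define
\[
 c'(\sigma')=\sum_\rho a_\rho\sum_{\tau'}r(\tau',\sigma')\,c_\rho(\tau').
\]
The sum of the norms of the terms is $\ll\sum_\rho\|P_{\overline{\st\sigma'}}P_{\overline\rho}\|$. This is finite, because $P_{\overline{\st\sigma'}}$ is the supremum of finitely many commuting projections $P_{\overline\tau}$. The chain $c'$ is equivariant, and its values lie in the required spaces. By \eqref{chain}, followed by parts (2) and (1) of Lemma \ref{identity},
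\[
 \partial c'(\sigma)=\sum_\tau r(\tau,\sigma)\sum_\rho a_\rho P_{\overline\rho}\,c(\tau)=\sum_\tau r(\tau,\sigma)\,c(\tau)=c(\sigma).
\]
The same estimate justifies the rearrangements.
\end{proof}

\section{Deformation of Standard Modules}\label{sec4}

In this section we assume \eqref{ST} and fix a standard module $I(\eta,\lambda)$. We regard $\lambda$ as a homomorphism $Q\to\mathbb R$. Since $\lambda$ is dominant, we can write
\begin{equation}\label{dominant}
 \lambda=\sum_jc_j\log|\chi_j|,\qquad c_j\geq0,
\end{equation}
where $\chi_j$ is the character by which $Q$ acts on a vector $v_j\neq0$ in an algebraic representation $V_j$ of $G$. Indeed, it suffices to use rational characters of $G$, together with the top exterior powers of the nilradicals of the maximal parabolic subgroups containing $Q$. We choose these data once for all $\lambda$.

\subsection{The complex of Howe vectors}\label{sec4:1}
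By Landvogt \cite[Theorem 2.2.1]{Landvogt}, an inclusion of connected reductive groups induces an equivariant map of extended buildings that sends each apartment affinely into an apartment. We apply this to the embedding of $H$ in a product of general linear groups given by the graded pieces of $\fv$ and $\fc$, the spaces $V_j$, and one faithful representation. On each of these spaces we obtain norms $\|\cdot\|_y$, for $y\in\mathcal Y$, with $\|hv\|_{hy}=\|v\|_y$. For each apartment there is a basis that splits all the norms of the apartment, and $\log\|v\|_y$ is affine in $y$ for each basis vector $v$. In particular $y\mapsto\log\|v\|_y$ is continuous and convex for every $v\neq0$.

In each apartment, add to the walls the hyperplanes on which one of the non-constant affine functions $\log_q\|v\|_y$ is an integer. The added hyperplanes are where an open unit ball jumps, so they do not depend on the basis. The cells are bounded, because we included a faithful representation. The intersection of two apartments is fixed by an element of $H$ carrying one to the other, so these decompositions glue. We use the barycentric subdivision as the triangulation of \S\ref{sec3:1}.

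Let $\Lambda_y$ be the admissible lattice whose minus part is the sum of the open unit balls at $y$. It is constant on each open simplex $\tau$, where we call it $\Lambda_\tau$. If $y\in\overline\tau$, then $\Lambda_y^-\subset\Lambda_\tau^-$. If $z\in[x,y]$, then $\Lambda_z$ is between $\Lambda_x$ and $\Lambda_y$.

Fix a large radius $R$. Besides the condition in Section \ref{sec3}, it must satisfy a condition in Proposition \ref{retraction} that depends only on the norms. For a ball $\cB$ of radius $R$, let $\cL(\cB)$ be the finite set of admissible lattices $\Lambda$ with
\[
 \bigcap_{y\in\cB}(\Lambda_y)_1^-\subset\Lambda^-\subset\sum_{y\in\cB}\Lambda_y^-.
\]
We apply Section \ref{sec2} to $\cL=\bigcup_\cB\cL(\cB)$. For a smooth representation $\pi$ put
\[
 C_i^{(n)}(\pi)=\{c\in C_i(W(\pi))\mid c(\tau)\in W_n(\Lambda_\tau)\text{ for all }\tau\}.
\]
These are subcomplexes, and $C_\bullet(W(\pi))$ is their increasing union. By Proposition \ref{inner},
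\begin{equation}\label{terms}
 C_i^{(n)}(\pi)\simeq\bigoplus_\tau\bigl(e_n(\Lambda_\tau)(\pi\otimes\omega)\bigr)^{H_\tau},
\end{equation}
where $\tau$ runs over representatives of the orbits of $i$-simplices and $H_\tau$ is the stabilizer. So $C_\bullet^{(n)}$ is an exact functor.

Define
\[
 b(g,y)=-\sum_jc_j\log\|t^{-n}g^{-1}v_j\|_y\qquad(g\in G,\ y\in\mathcal Y).
\]
By \eqref{dominant}, this function is \emph{concave} in $y$. This is our only use of dominance. We have $b(g_1g,y)=\lambda(g_1)+b(g,y)$ for $g_1\in Q$, and $b(gh,y)=b(g,hy)$ for $h\in H$. By \eqref{frame}, for large $n$ the projection of $d_n^{-1}J_n(\Lambda)$ to $G$ preserves the norms $\|\cdot\|_y$ on $V_j$, for all $\Lambda\in\cL(\cB)$ and $y\in\cB$. The bound on $n$ is uniform in $\cB$, since $H$ acts cocompactly on $\mathcal Y$. Thus
\begin{equation}\label{invariance}
 b(\cdot,y)\text{ is right invariant under the projection of }J_n(\Lambda)\qquad(\Lambda\in\cL(\cB),\ y\in\cB).
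\end{equation}
From now on $n$ is large enough for this to hold.

\subsection{A Hardy space resolution}
Let $L$ act on $L^2(\mathbb R)$ by $(l\varphi)(s)=\varphi(s-\lambda(l))$. Let $L^2_+$ be the subspace of functions whose support is bounded above. The operator
\[
 T\varphi(s)=\varphi(s)-2\int_0^\infty e^{-s'}\varphi(s+s')\,ds'
\]
commutes with translations and multiplies the transform $\int\varphi(s)e^{\zeta s}ds$ by $(\zeta-1)/(\zeta+1)$. Hence $T$ is unitary on $L^2(\mathbb R)$. By the Paley--Wiener theorem, $TL_+^2$ is the kernel of the functional $\varphi\mapsto\int\varphi(s)e^sds$ on $L^2_+$. This functional transforms under $L$ by $e^\lambda$. Put
\[
 \Pi=\Ind_Q^G(\eta\otimes L^2(\mathbb R)),\qquad\Pi^+=\Ind_Q^G(\eta\otimes L^2_+).
\]
Then $\Pi$ is a smooth unitary representation, $T$ is a unitary automorphism of $\Pi$, and we have an exact sequence
\begin{equation}\label{hardy}
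 0\longrightarrow\Pi^+\overset{T}{\longrightarrow}\Pi^+\longrightarrow I(\eta,\lambda)\longrightarrow0.
\end{equation}

Take $E=\Pi\otimes\omega$, and let $\cW$ be the completion of $W(\Pi)$. Since $\eta$ and $\omega|_{\mathrm{Heis}(V)}$ are admissible, $e_n(\Lambda)E$ is a closed subspace of a finite sum of copies of $L^2(\mathbb R)$. So $W_n(\Lambda)$ is closed in $\cW$.

Let $\ell(g)\geq1$ be a logarithmic norm on $G$, and let $\Xi_G$ and $\Xi_M$ be Harish-Chandra's functions. For a lattice $V_0\subset V$ put $\Xi_V(h)=\vol(V_0+hV_0)^{-1/2}$.

\begin{lemma}\label{decay}
For $\Lambda,\Lambda'\in\cL$, any large level $n$, and all $k$,
\[
 \int_H\|p(\Lambda')\,h\,p(\Lambda)\|\,\ell(h)^k\,dh<\infty.
\]
\end{lemma}

\begin{proof}
We write $\ell^{\ast}$ for an unspecified fixed power of $\ell$. For $\xi,\xi'\in\omega$, the function $x\mapsto|\langle\omega(x)\omega(h)\xi,\xi'\rangle|$ on $\mathrm{Heis}(V)/Z=V$ has $L^2$-norm independent of $h$. It is invariant under $V_0+hV_0$ if $V_0$ is small. So it is $O(\Xi_V(h))$.

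The coefficients of $\eta$ are $O(\Xi_L\ell^{\ast})$, and $L$ acts unitarily on $L^2(\mathbb R)$. The estimate for induced representations \cite[Lemmes II.1.6 and III.2.3]{Wal03} therefore bounds the coefficients of $\Pi$ by a multiple of $\Xi_G\ell^{\ast}$, uniformly for unit vectors fixed by a given open subgroup. For unit vectors $v\in e_n(\Lambda)E$ and $v'\in e_n(\Lambda')E$ we get
\[
 |\langle uhv,v'\rangle|\ll\Xi_G(uh)\,\ell(uh)^{\ast}\,\Xi_V(h).
\]
By case (b) of \eqref{average} and by \eqref{stable}, $(hv,v')$ is the integral of $\langle uhv,v'\rangle$ over $U_N(\Lambda)$ for some $N\ll\ell(h)$. On this group $\ell(uh)\ll\ell(h)$. Harish-Chandra's inequality \cite[Proposition II.4.5]{Wal03} gives $\int_U\Xi_G(uh)\ell(uh)^{-k'}du\ll\Xi_M(h)$ for some $k'$, since the modulus character of $MU$ is trivial on $H$. Therefore
\[
 \|p(\Lambda')\,h\,p(\Lambda)\|\ll\Xi_M(h)\,\Xi_V(h)\,\ell(h)^{\ast}.
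\]
By the Cartan decomposition, $H$ is covered by the sets $\mathcal Ka(\varpi)\mathcal K$, where $\mathcal K$ is compact and $a$ runs over the cocharacters of a maximal split torus. Such a set has volume $O(q^{\rho_{\mathfrak h}(a)/2})$. On it $\Xi_M\Xi_V\ll q^{-\rho_{\g_0\oplus V}(a)/4}\ell^{\ast}$, by \cite[Lemme II.1.1]{Wal03}. Finally $\g_0\oplus V\simeq\g^{\ff}\oplus S$ as $H$-modules, so \eqref{ST} gives the convergence.
\end{proof}

We view elements of $\Pi$ as functions of $(g,s)\in G\times\mathbb R$. For $s_0\in\mathbb R$, let $\theta_y$ be multiplication by the characteristic function of the set
\[
 \{(g,s)\mid s\leq b(g,y)+s_0\}.
\]
This operator preserves $\Pi$, and $h\theta_yh^{-1}=\theta_{hy}$. By \eqref{invariance} it acts as an orthogonal projection on $W_n(\Lambda_y)\simeq e_n(\Lambda_y)E$. Put
\[
 p_y=p(\Lambda_y),\qquad P_y=\theta_yp_y.
\]

\begin{proposition}\label{families}
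The families $(p_y)$ and $(P_y)$ on $\cW$ are convex and integrable.
\end{proposition}

\begin{proof}
We treat $(P_y)$. For $(p_y)$, replace every $\theta_y$ by $1$.

Let $z\in[x,y]$, and let $v\in\theta_xe(\Lambda_x)E$ and $v'\in\theta_ye(\Lambda_y)E$. Concavity of $b$ gives $\theta_y\theta_z\theta_x=\theta_y\theta_x$, so $\langle\theta_zv,v'\rangle=\langle v,v'\rangle$. Lemma \ref{markov}(1) and \eqref{two-point} now give $(P_zv,v')=(v,v')$. This is \ref{A}.

Let $\cB$ have center $o$, and let $\Lambda$ have minus part $\bigcap_{y\in\cB}\Lambda_y^-$. Then $W(\Lambda)$ contains every $W(\Lambda_y)$ with $y\in\cB$. The projections $p_y$ with $y\in\cB$ are finite in number, and they commute by Lemma \ref{markov}(2). Since $Q\backslash G$ is compact, only finitely many functions $b(g,\cdot)-b(g,o)$ occur on $\cB$.

Consider the multiplication operators that single out one of these functions, and those given by bounded real functions of $\mathbf s=s-b(g,o)-s_0$. By \eqref{invariance}, they act on $W(\Lambda)$, compatibly with their action on each $W(\Lambda_y)$. Being self-adjoint, they commute with each $p_y$. Thus $W(\Lambda)$ is a finite orthogonal sum of subspaces, on each of which
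\[
 P_y=\mathbf 1_{D_0}(y)\cdot\mathbf 1\{\mathbf s\leq b_0(y)\}\qquad(y\in\cB)
\]
for a set $D_0\subset\cB$ and a continuous concave function $b_0$. The set $D_0$ is convex by Lemma \ref{markov}(1). It is closed because $W(\Lambda_\tau)\subset W(\Lambda_y)$ for $y\in\overline\tau$.

On such a subspace, let $\mu$ be the image of the spectral measure of $\mathbf s$ under $s\mapsto D_0\cap\{b_0\geq s\}$. On $W(\Lambda)^\perp$, let $\mu$ be concentrated at $\emptyset$. For a closed set $A$ meeting $D_0$, the function $b_0$ attains its maximum on $D_0\cap A$. This gives \ref{B}.

Finally, $P_{\overline\tau}$ is dominated by the projection attached to the lattice with minus part $\bigcap_{y\in\overline\tau}\Lambda_y^-$. So integrability follows from Lemma \ref{decay}.
\end{proof}

\subsection{Proof of the vanishing}

\begin{proposition}\label{level-acyclic}
For large $n$, the complex $C_\bullet^{(n)}(I(\eta,\lambda))$ has no homology in positive degrees.
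\end{proposition}

\begin{proof}
Let $c\in C_i^{(n)}(\Pi^+)$. There are finitely many orbits of simplices, so for large $s_0$ we have $P_yc(\tau)=c(\tau)$ for all $\tau$ and all $y\in\overline\tau$. Next, fix a point $o$ of an open simplex $\sigma$. For $y\in\st\sigma$ we have $W(\Lambda_y)\subset W(\Lambda_\sigma)$, and $b(g,y)-b(g,o)$ is bounded. So the closed span of the spaces $P_y\cW$ with $y\in\st\sigma$ lies in the image of $e(\Lambda_\sigma)(\Pi^+\otimes\omega)$. Hence, whenever Theorem \ref{acyclic} applies to $c$, the chain $c'$ belongs to $C_{i+1}^{(n)}(\Pi^+)$. In particular $C_\bullet^{(n)}(\Pi^+)$ has no homology in positive degrees.

By \eqref{hardy}, it remains to show that $T$ is injective on $H_0(C_\bullet^{(n)}(\Pi^+))$. Let $c$ be a $0$-chain such that $Tc$ is a boundary. Then $\sum_x(Tc(x),w)=0$ for every $w\in W(\Pi)$, where the sums over vertices and edges converge absolutely by Lemma \ref{decay}. Since $T$ is a unitary automorphism of $W(\Pi)$, we get $\sum_x(c(x),w)=0$ for all $w\in W(\Pi)$. The range of $P_{\overline\rho}$ lies in $W(\Pi)$, so $\sum_xP_{\overline\rho}\,c(x)=0$. By Theorem \ref{acyclic}, $c$ is a boundary.
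\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the union over $n$ in Proposition \ref{level-acyclic}, and use \eqref{ext-homology}.
\end{proof}

\subsection{Proof of the constancy}
We must check that no homology class is lost when the level increases.

\begin{proposition}\label{retraction}
For large $n$, the complex $C_\bullet^{(n)}(I(\eta,\lambda))$ is a retract of $C_\bullet^{(n+1)}(I(\eta,\lambda))$.
\end{proposition}

\begin{proof}
Let $r(\tau,\sigma)$ be the operators attached to the family $(p_y)$ of level $n$. Let $p_y'=p((\Lambda_y)_1)$ be the projections of level $n+1$, so that $p_y\leq p'_y$. We claim that
\begin{equation}\label{finite}
 r(\tau,\sigma)\,W_{n+1}(\Lambda_\tau)=0\quad\text{when $d(\tau,\sigma)$ is large.}
\end{equation}

In an apartment, consider the affine functions $\alpha(y)=\log_q\|v\|_y$, where $v$ runs over the splitting basis of $\fv\oplus\fc$. Let $\dot\alpha$ denote their linear parts. There is an $\varepsilon>0$ such that every unit vector $\xi$ admits a vector $\xi'$, making an acute angle with $\xi$, for which
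\[
 \dot\alpha(\xi)\geq-\varepsilon\quad\Longrightarrow\quad\dot\alpha(\xi')\geq0.
\]
Indeed, if there were counterexamples $\xi_j$ with $\varepsilon_j\to0$, then a limit point of the $\xi_j$ would serve as $\xi'$ for some large $j$. Put $R_1=(w_{\max}+2)/\varepsilon$, where $w_{\max}$ bounds the weights. We require $R$ to be so large that the $R_1$-neighborhood of any closed star lies in a ball $\cB$ of radius $R$.

Take such a ball for $\sigma$, and suppose that $d(\overline\tau,\st\sigma)\geq R_1$. By Lemma \ref{markov}(2), the finitely many projections $p_z$ and $p_z'$ with $z\in\cB$ commute. Fix a joint eigenspace, and let $D$ and $D'$ be the sets of points $z\in\cB$ at which $p_z$ and $p_z'$ act on it by $1$. Suppose that $r_D(\tau,\sigma)\neq0$. Then $z=n_D(y)\in\st\sigma$ for some $y\in\overline\tau$. Work in an apartment containing $z$ and $y$. Let $\xi$ be the unit vector pointing from $z$ to $y$, and put
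\[
 z''=z+R_1\xi,\qquad z'=z+\varepsilon'\xi'\quad(\varepsilon'>0\text{ small}).
\]
On the line of a basis vector $v$ of weight $w$, the lattice $\Lambda_z^-$ is $\varpi^{\lfloor\alpha(z)\rfloor+1}\mathcal Ov$. If $\dot\alpha(\xi)\geq-\varepsilon$, then $\lfloor\alpha(z')\rfloor\geq\lfloor\alpha(z)\rfloor$. Otherwise $\lfloor\alpha(z')\rfloor\geq\lfloor\alpha(z'')\rfloor+w$. Hence
\[
 \Lambda_{z'}^-\subset\Lambda_z^-+(\Lambda_{z''})_1^-,
\]
and Lemma \ref{markov}(2) gives $p_zp'_{z''}\leq p_{z'}$. The point $z'$ is closer to $y$ than $z$ is, so $z'\notin D$. Therefore $z''\notin D'$. The eigenspace thus lies in the range of $p_z'(1-p_{z''}')$. By \ref{A} at level $n+1$, it is orthogonal to $p'_y\cW$, which contains $W_{n+1}(\Lambda_\tau)$. This proves \eqref{finite}.

For $c\in C_i^{(n+1)}(\Pi)$, the sum $(rc)(\sigma)=\sum_\tau r(\tau,\sigma)c(\tau)$ is now finite, and its value lies in $W_n(\Lambda_\sigma)$. By \eqref{chain} and Lemma \ref{identity}(1), $r$ is a retraction of complexes onto $C_\bullet^{(n)}(\Pi)$. Each $r(\tau,\sigma)$ is a polynomial in finitely many $p_y$. By \eqref{projection}, it preserves $W(\Pi^+)$ and commutes with $T$. So $r$ descends to the quotient in \eqref{hardy}.
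\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $\pi=I(\eta,\lambda)$ the spaces \eqref{terms} are finite dimensional. The summand indexed by $\tau$ depends only on the restriction of $\pi$ to the group generated by $H_\tau$ and the projection of $J_n(\Lambda_\tau)$. This group is compact and open, since $H_\tau$ normalizes $J_n(\Lambda_\tau)$. By Mackey's formula, the restriction of $I(\eta,\lambda)$ to a compact open subgroup does not depend on $\lambda$. So by Proposition \ref{level-acyclic}, for large $n$ the number
\[
 \dim H_0(C_\bullet^{(n)}(I(\eta,\lambda)))=\sum_i(-1)^i\dim C_i^{(n)}(I(\eta,\lambda))
\]
is the same for $\lambda$ as for $0$. By Proposition \ref{retraction}, $H_0(H,W(I(\eta,\lambda)))$ is the increasing union of these homology groups, and the same holds at $\lambda=0$. The theorem follows from \eqref{ext-homology}.
\end{proof}

\section{Applications}\label{sec5}

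\subsection{Branching to the centralizer}
Every irreducible representation is a quotient of a standard module. So Theorem \ref{main2} bounds all multiplicities in terms of tempered ones.

\begin{corollary}
Assume \eqref{ST}. If $\pi$ is a quotient of $I(\eta,\lambda)$, then $m(\pi)\leq m(I(\eta,0))$. In particular, if $m$ is finite on irreducible tempered representations, then it is finite on all irreducible representations.
\end{corollary}

When a representation of $H$ is allowed to vary as well, condition \eqref{ST} becomes very mild.

\begin{corollary}\label{branching}
Instead of \eqref{ST}, assume that no non-trivial split torus of $H$ acts trivially on $(\g^{\ff}/\mathfrak h)\oplus S$. Then for all standard modules $I(\eta,\lambda)$ of $G$ and $I(\eta',\lambda')$ of $H$,
\[
 \Ext_H^i\bigl(W(I(\eta,\lambda)),I(\eta',\lambda')^\vee\bigr)=0\qquad(i\geq1),
\]
and the dimension of the corresponding $\Hom$ space is independent of $\lambda$ and $\lambda'$.
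\end{corollary}

\begin{proof}
Embed $H$ diagonally in $G\times H$. This replaces $\g^{\ff}$ by $\g^{\ff}\oplus\mathfrak h$, so \eqref{ST} becomes our assumption. The exterior product of the two standard modules is standard. The $i$-th Ext group in question is dual to $H_i(H,W(I(\eta,\lambda))\otimes I(\eta',\lambda'))$. Now apply Theorems \ref{main1} and \ref{main2}.
\end{proof}

Corollary \ref{branching} contains the Bessel cases recalled in the introduction. It also applies to pairs that are not spherical in general. Examples are the twisted Jacquet functors from $PGL_{2r}$ to $PGL_r$ and from $Sp_{2r}$ to $SO_r$, both attached to the partition $(2^r)$.

\subsection{Generic $L$-packets}
Models 4--10 of \cite{WZ} live on the groups
\[
 GL_6,\quad GU_6,\quad GSp_{10},\quad GSp_6\times GL_2,\quad GSO_8\times GL_2,\quad GSO_{12},\quad E_7.
\]
They are Whittaker inductions of the trilinear model, along the even nilpotent orbits $(3,3)$, $(3,3)$, $(5,5)$, $(3,3)$, $(4,4)$, $(6,6)$ and $E_6$. As in \cite{WZ}, we divide by the intersection of $H$ with the center of $G$. Then $H$ is a form of $PGL_2$, $S=0$, and $\rho_{\g^{\ff}}=3\rho_{\mathfrak h}$. Hence Theorems \ref{main1} and \ref{main2} hold unconditionally for these seven models and their quaternionic forms.

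To speak of packets we must assume the local Langlands correspondence, as \cite{WZ} does. Write a parameter $\varphi$ as the twist by $\lambda$ of a tempered parameter of $L$, and let $\varphi_0$ be the tempered parameter of $G$ obtained by setting $\lambda=0$. There is a natural map $S_\varphi\to S_{\varphi_0}$ of component groups. Let $\eta_\varrho$ and $\pi_{\varrho_0}$ denote the members of the tempered Vogan packets of $L$ and $G$, indexed by irreducible representations $\varrho$ of $S_\varphi$ and $\varrho_0$ of $S_{\varphi_0}$. We use two expected properties of the correspondence.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item If $\varphi$ is generic, the modules $I(\eta_\varrho,\lambda)$ are irreducible. They are then the members $\pi_\varrho$ of the packet of $\varphi$.
\item The module $I(\eta_\varrho,0)$ is the sum of the $\pi_{\varrho_0}$, each taken with the multiplicity $[\varrho_0:\varrho]$ of $\varrho$ in the restriction of $\varrho_0$ to $S_\varphi$.
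\end{enumerate}

\begin{corollary}
Consider one of the seven models. Let $\varphi$ be generic, and assume \textup{(i)} and \textup{(ii)}. Then
\[
 m(\pi_\varrho)=\sum_{\varrho_0}[\varrho_0:\varrho]\,m(\pi_{\varrho_0}).
\]
Suppose moreover, as in \cite{WZ}, that the packet of $\varphi_0$ has total multiplicity one and that its distinguished member corresponds to a character $\varrho_0$. Then the packet of $\varphi$ has total multiplicity one, and its distinguished member corresponds to $\varrho_0|_{S_\varphi}$.
\end{corollary}

\begin{proof}
By (i) and Theorem \ref{main2}, $m(\pi_\varrho)=m(I(\eta_\varrho,0))$. Now apply (ii).
\end{proof}

\end{document}
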